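\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Prob}[theorem]{Problem}
\def\Z{\mathbb{Z}}
\def\NC{\mathrm{NC}}
\def\NW{\mathrm{NW}}
\def\eps{\varepsilon}
\def\X{\mathcal{X}}
\def\T{\mathcal{T}}
\def\C{\mathcal{C}}

\begin{document}
\title{Non-D-finiteness of $k$-noncrossing partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\NC_n^{(k)}(t)$ (resp.~$\NW_n^{(k)}(t)$) count the partitions of $\{1,\dots,n\}$ without $k$-crossings (resp.~enhanced $k$-crossings) by their number of blocks. A binomial identity of Lin and Kim shows that the two generating functions are either both D-finite or both not. We refine the identity so that it records the crossings of every size, and we decide the alternative. For $t=1$, neither series is D-finite if $k\geq4$ and $k\neq6$. This proves a conjecture of Bousquet-M\'elou and Xin for all values of $k$ but one. The same conclusion holds for all $k\geq4$ and all rational $t>0$ with $k+\sqrt t\geq7.76$.
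\end{abstract}

\maketitle

\section{Introduction}

Crossings in set partitions have been studied intensively since Chen, Deng, Du, Stanley and Yan~\cite{chen} encoded partitions by vacillating and hesitating tableaux. From this encoding, Bousquet-M\'elou and Xin~\cite{bx} showed that partitions with no $3$-crossing have a D-finite generating function, that is, one satisfying a linear differential equation with polynomial coefficients. They conjectured that this fails for $k$-crossings whenever $k\geq4$. Functional equations are available for every $k$~\cite{bemy}, but to our knowledge no case of the conjecture has been proved. Lin and Kim~\cite{lk} related the usual and the enhanced crossings by the identity
\begin{equation}\label{eq:LK}
\NC_{n+1}^{(k)}(t)=t\sum_{i=0}^n\binom ni\NW_i^{(k)}(t),
\end{equation}
and deduced that the question of D-finiteness has the same answer for both families.

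In this paper we determine that answer.

\begin{theorem}\label{thm:main}
Let $k\geq4$ and let $t>0$ be rational. Suppose that $k+\sqrt t\geq7.76$, or that $t=1$ and $k\in\{4,5\}$. Then neither of the series
$$
\sum_{n\geq0}\NC_n^{(k)}(t)\,x^n,\qquad\sum_{n\geq0}\NW_n^{(k)}(t)\,x^n
$$
is D-finite. In particular, the conjecture of Bousquet-M\'elou and Xin holds for $k=4$, for $k=5$ and for every $k\geq7$.
\end{theorem}

Specializing $t$ shows that, with $t$ an indeterminate, the two series are not D-finite for any $k\geq4$. We do not settle the case $k=6$, $t=1$. It is reduced below to an inequality between two eigenvalues.

Let us fix the terminology. Write $\Pi_n$ for the set of partitions of $[n]=\{1,\dots,n\}$ and $|P|$ for the number of blocks of $P$.

\begin{Def}[Arcs and crossings]
An \emph{arc} of $P$ is a pair $(a,b)$, $a<b$, of consecutive elements of a block. Arcs $(a_1,b_1),\dots,(a_k,b_k)$ form an \emph{enhanced $k$-crossing} if $a_1<\dots<a_k\leq b_1<\dots<b_k$, and a \emph{$k$-crossing} if moreover $a_k<b_1$. Their numbers are $\mathrm{ecr}_k(P)$ and $\mathrm{cr}_k(P)$. The polynomial $\NC_n^{(k)}(t)$ (resp.~$\NW_n^{(k)}(t)$) is the sum of $t^{|P|}$ over the $P\in\Pi_n$ with $\mathrm{cr}_k(P)=0$ (resp.~$\mathrm{ecr}_k(P)=0$).
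\end{Def}

The identity~\eqref{eq:LK} itself has an elementary refinement. It is the case $q_k=0$, $q_j=1$ $(j\neq k)$ of the following.

\begin{theorem}\label{thm:ref}
For $n\geq0$,
$$
\sum_{P\in\Pi_{n+1}}t^{|P|}\prod_{j\geq2}q_j^{\mathrm{cr}_j(P)}
=t\sum_{i=0}^n\binom ni\sum_{P\in\Pi_i}t^{|P|}\prod_{j\geq2}q_j^{\mathrm{ecr}_j(P)}.
$$
\end{theorem}

Partitions with no $k$-crossing are lattice excursions in a cone of dimension $k-1$. For excursions in a quadrant, Bostan, Raschel and Salvy~\cite{brs} disproved D-finiteness by showing that the critical exponent, given by Denisov and Wachtel~\cite{dw}, is irrational. In higher dimensions this exponent comes from the first eigenvalue of a spherical simplex, whose arithmetic nature is in general unknown. Hillairet, Jenne and Raschel~\cite{hjr} proposed looking at later exponents, and did so for Brownian motion. Later terms for quadrant walks were found by Elvey Price, Nessmann and Raschel~\cite{enr}, and Zhu~\cite{zhu} used the contribution of the corner of a quadrant to prove that two counts of tableaux are not P-recursive.

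Our proof never identifies the critical exponent. The cone has an edge of angle $\pi/p$ with $p$ irrational, and we show that the lattice near this edge creates a correction of relative order $n^{-p}$ with the sign of $\cos\pi p$. All other terms with irrational exponents add up to a sum of squares. They cannot cancel the correction when $\cos\pi p>0$, which for $t=1$ means $k\geq7$.

Section~\ref{sec:walk} proves Theorem~\ref{thm:ref} and introduces the walk. In Section~\ref{sec:main} we state its asymptotic expansion and deduce Theorem~\ref{thm:main}. The expansion is proved in Section~\ref{sec:exp}, and Section~\ref{sec:final} describes what remains open.

\section{Via arc diagrams and vacillating tableaux}\label{sec:walk}

\subsection{Proof of Theorem~\ref{thm:ref}}
We use the reduction of Chen, Deng and Du~\cite{cdd}, whose inverse was applied by Gil and Tirrell~\cite{gt} to obtain the case $t=1$. The only change is that loops and uncovered nodes exchange their roles.

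A partition $P\in\Pi_{n+1}$ is a set of pairs $a<b$ with distinct left ends and distinct right ends. Replacing each $(a,b)$ by $(a,b-1)$ gives an arbitrary set of pairs $a\leq b$ in $[n]$ with the same property. A node with a loop $(a,a)$ lies in no other pair. Delete these nodes and let $A$ be the set of those remaining. The remaining pairs, $e$ in number, are the arcs of a partition $P'$ of $A$, and $P\mapsto(A,P')$ is a bijection. We have
$$
|P|=n+1-(n-|A|)-e=|P'|+1.
$$
An arc $(a,a+1)$ lies in no crossing, and $a_j<b_1$ is equivalent to $a_j\leq b_1-1$. Hence $\mathrm{cr}_j(P)=\mathrm{ecr}_j(P')$ for all $j\geq2$. \qed

\medskip
The binomial transform preserves D-finiteness, so from now on we consider only $\NC_n^{(k)}(t)$.

\subsection{A killed random walk}
Put $d=k-1\geq3$, $s=\sqrt t$ and $M=s+d$. Let $\mathsf U$ and $\mathsf D$ be the operators that add and remove a cell on Young diagrams with at most $d$ rows. By~\cite{chen}, the $k$-noncrossing partitions of $[n]$ correspond to the sequences of such diagrams from $\emptyset$ to $\emptyset$ made of $n$ rounds, each of which removes at most one cell and then adds at most one. The number of additions is the number $n-|P|$ of arcs. Thus $\NC_n^{(k)}(t)=\langle\emptyset,((t+\mathsf U)(1+\mathsf D))^n\emptyset\rangle$. Conjugation by $s^{\text{number of cells}}$ turns the operator into $(s+\mathsf U)(s+\mathsf D)$, and so
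\begin{equation}\label{eq:mom}
\NC_{n+1}^{(k)}(t)=t\,\langle\emptyset,((s+\mathsf D)(s+\mathsf U))^n\emptyset\rangle.
\end{equation}

Let $K=\{x_1>\dots>x_d>0\}$ and $\Lambda=K\cap\Z^d$. Adding $\delta=(d,\dots,1)$ to the row lengths identifies the diagrams with $\Lambda$. Functions on $K$ or $\Lambda$ are extended antisymmetrically to the positive orthant, and lattice functions are set to $0$ on the coordinate hyperplanes. Then $\mathsf Uf(x)=\sum_jf(x-e_j)$ and $\mathsf Df(x)=\sum_jf(x+e_j)$, so $L=(s+\mathsf D)(s+\mathsf U)-M^2$ is given by
\begin{equation}\label{eq:L}
Lf(x)=\sum_vw_v\bigl(f(x+v)-f(x)\bigr),\qquad w_{\pm e_i}=s,\quad w_{e_i-e_j}=1\ \ (i\neq j).
\end{equation}
A step from $x\in\Lambda$ stays in $\Lambda$, lands on $\partial K$, or interchanges two coordinates that differ by $1$. In the last case $f(x+v)=-f(x)$. Hence $L$ generates a symmetric random walk killed on leaving $K$, with some extra killing next to the walls. Let $P_\tau=e^{\tau L}$. By~\eqref{eq:mom},
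$$
a(T):=P_T(\delta,\delta)=t^{-1}e^{-M^2T}\sum_{n\geq0}\NC_{n+1}^{(k)}(t)\frac{T^n}{n!}.
$$

\begin{lemma}\label{lem:G}
If $t$ is rational and $\sum_n\NC_n^{(k)}(t)x^n$ is D-finite, then as $T\to\infty$, $a(T)$ has a complete asymptotic expansion in terms $T^{-\alpha}\log^lT$ with $\alpha$ rational.
\end{lemma}

\begin{proof}
The coefficients and their common denominators grow at most exponentially, so the series is a $G$-function. By the theorem of Andr\'e, Chudnovsky and Katz \cite[\S3]{an}, its minimal differential equation has only regular singularities, with rational exponents. The same then holds for $F(z)=\langle\delta,(z-L)^{-1}\delta\rangle$, which is analytic outside $[-M^2,0]$. Near $0$ it is therefore a finite sum of terms $z^\alpha(\log z)^lf(z)$ with $\alpha$ rational and $f$ analytic. Now apply Watson's lemma for loop integrals to $a(T)=\frac1{2\pi i}\oint e^{Tz}F(z)\,dz$.
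\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The expansion}
Give $\mathbb R^d$ the Euclidean norm $|\cdot|$ whose Laplacian is
$$
\Delta=\tfrac12\sum_vw_v\partial_v^2=M\sum_j\partial_j^2-\Bigl(\sum_j\partial_j\Bigr)^2.
$$
The cone $K$ lies in the wedge $\{x_{d-1}>x_d>0\}$, whose angle $\theta$ satisfies
\begin{equation}\label{eq:p}
\cos2\theta=\frac1{M-1}.\qquad\text{We put}\quad p=\frac\pi\theta\in(4,6).
\end{equation}
Let $u_1>0,u_2,\dots$ be homogeneous harmonic functions on $K$, vanishing on $\partial K$, whose restrictions to $\Sigma=K\cap\{|x|=1\}$ form an orthonormal basis of Dirichlet eigenfunctions. Their degrees satisfy $p<\nu_1<\nu_2\leq\cdots$, where the first inequality is domain monotonicity. Put $\kappa=\nu_1+d/2$.

\begin{theorem}\label{thm:exp}
Let $d\geq3$ and $s>0$, and suppose that $p$ is irrational. There are $C_1,C_2>0$ such that $a(T)\sim C_1T^{-\kappa}$ and
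\begin{equation}\label{eq:exp}
a(T)=\sum_\C a_\C(T)+\bigl(C_2\cos\pi p+o(1)\bigr)T^{-\kappa-p}.
\end{equation}
Here $\C$ runs over finitely many classes in $\mathbb R/2\Z$. Each $a_\C$ is a finite linear combination of terms $T^{-d/2-\nu_m-n}\log^lT$ with $\nu_m\in\C$ and integers $n,l\geq0$, and
$$
\liminf_{T\to\infty}T^{\kappa+p}a_\C(T)\geq0.
$$
\end{theorem}

\begin{proposition}\label{prop:crit}
Let $t$ be rational and $p$ irrational. If $\cos\pi p>0$ or $\nu_2-\nu_1>p$, then $\sum_n\NC_n^{(k)}(t)x^n$ is not D-finite.
\end{proposition}

\begin{proof}
Suppose that it is D-finite. By Lemma~\ref{lem:G}, $\kappa$ is rational, so $\kappa+p$ is not. By the same lemma, the terms of~\eqref{eq:exp} with irrational exponents must cancel:
$$
C_2\cos(\pi p)\,T^{-\kappa-p}+\sum_{\C\text{ irrational}}a_\C(T)=o(T^{-\kappa-p}).
$$
If $\cos\pi p>0$, this contradicts the last assertion of Theorem~\ref{thm:exp}. If $\nu_2-\nu_1>p$, then each $a_\C$ in the sum is $o(T^{-\kappa-p})$, whereas $\cos\pi p\neq0$.
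\end{proof}

If $t$ and $p$ are both rational, then $2\cos2\theta=2/(M-1)$ is twice the cosine of a rational angle and has degree at most $2$. The only such numbers in $(0,1]$ are $1$ and $(\sqrt5-1)/2$. In Theorem~\ref{thm:main} we have $M-1=3$ or $M-1\geq4$, so $p$ is irrational.

If $k+\sqrt t\geq7.76$, then $M-1\geq5.76>1/\cos80^\circ=5.758\ldots$. Hence $4<p<9/2$ and $\cos\pi p>0$, and Proposition~\ref{prop:crit} applies. It remains to prove that $\nu_2-\nu_1>p$ when $s=1$ and $d=3,4$.

\subsection{The cases $k=4$ and $k=5$}
We compare $K$ with reflection chambers. In this subsection $\|\cdot\|$ is the standard norm, $z=\sum_jx_j/\sqrt d$, and $x'$ is the standard projection of $x$ on $\{z=0\}$. Then $\Delta/M=\Delta_{x'}+\eps\partial_z^2$ with $\eps=1-d/M$. Regard $\nu_m$ as a function of $\eps\in(0,1]$ and put
$$
\psi_m(\eps)=\sqrt\eps\,(\nu_m+d/2-1).
$$
Let $f$ be homogeneous of degree $1-d/2$ and vanish on $\partial K$. The integral of a homogeneous function of degree $-d$ over a section of the cone, taken with the cone measure, does not depend on the section. Moving the Rayleigh quotient from the sphere to $K\cap\{z=1\}$, we find that $\psi_m(\eps)^2$ is the $m$-th min--max value of $Q_\eps/N_\eps$, where
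$$
Q_\eps(f)=\int\bigl(\|\nabla_{x'}f\|^2+\eps(\partial_zf)^2\bigr)dx',\qquad N_\eps(f)=\int\frac{f^2\,dx'}{1+\eps\|x'\|^2}.
$$
This also defines $\psi_m(0)$.

\begin{lemma}\label{lem:conc}
If $\eps=\alpha\eps_1+(1-\alpha)\eps_2$ with $0\leq\alpha\leq1$, then $\psi_m(\eps)\geq\alpha\psi_1(\eps_1)+(1-\alpha)\psi_m(\eps_2)$. In particular, $\psi_1$ is concave.
\end{lemma}

\begin{proof}
Put $A=\psi_1(\eps_1)$ and $B=\psi_m(\eps_2)$. On a subspace of codimension $m-1$,
$$
Q_\eps=\alpha Q_{\eps_1}+(1-\alpha)Q_{\eps_2}\geq\alpha A^2N_{\eps_1}+(1-\alpha)B^2N_{\eps_2}\geq(\alpha A+(1-\alpha)B)^2N_\eps.
$$
The last step is the Cauchy--Schwarz inequality applied to the integrands.
\end{proof}

For the chamber of a finite reflection group, $\nu_1$ is the number of reflections and $\nu_2-\nu_1$ is the second degree of the basic invariants~\cite{bb}. At $\eps=1$ the cone is the chamber of $B_d$, so $\nu_1=d^2$. At $\eps_H=1-d(\sqrt5-2)$ we have $\theta=\pi/5$, and the cone is the chamber of $H_d$. There $(\nu_1,\nu_2)$ is $(15,21)$ for $d=3$ and $(60,72)$ for $d=4$.

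\medskip\noindent\emph{Case $d=3$.}
Here $\eps=1/4$, $p=5.104\ldots$ and $\eps_H=0.29179\ldots$. We have
$$
\psi_1(1)=9.5,\qquad\psi_1(\eps_H)=8.372\ldots,\qquad\psi_2(\eps_H)=11.613\ldots.
$$
Concavity gives $\psi_1(1/4)\leq\psi_1(\eps_H)<8.38$. The section is half of an equilateral triangle of side $\sqrt2$, so Lam\'e's formula gives $\psi_1(0)^2=56\pi^2/9$ and $\psi_1(0)>7.83$. Lemma~\ref{lem:conc}, with $\eps_1=0$, $\eps_2=\eps_H$ and $\alpha=0.1432\ldots$, gives $\psi_2(1/4)>11.07$. Thus $\nu_2-\nu_1>2(11.07-8.38)>p$.

\medskip\noindent\emph{Case $d=4$.}
Here $\eps=1/5$, $p=4.766\ldots$, $\eps_H=(\sqrt5-2)^2$, $\psi_1(1)=17$ and $\psi_2(\eps_H)=17.232\ldots$. Lemma~\ref{lem:conc}, with $\eps_1=1$, $\eps_2=\eps_H$ and $\alpha=0.1527\ldots$, gives $\psi_2(1/5)>17.19$.

For an upper bound on $\psi_1$, note that $2\nu_1+d$ is the lowest Dirichlet eigenvalue of $-\Delta_{x'}-\eps\partial_z^2+\|x'\|^2+z^2/\eps$ on $K$. Use as a trial function its normalized ground state $\Psi$ at $\eps=1$. With $E=\int(z^2\Psi^2-(\partial_z\Psi)^2)$, this gives
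$$
\psi_1(\eps)\leq17-\tfrac12(1-\eps)(17-E)+o(1-\eps)\qquad(\eps\to1).
$$
By concavity, the same inequality without the error term holds for all $\eps$.

The function $\Psi$ is the Slater determinant of the first four odd Hermite functions $\chi_0,\dots,\chi_3$, normalized on $(0,\infty)$. They satisfy $\chi_i'(0)^2=4b_i/\sqrt\pi$ with $(b_i)=(1,\frac32,\frac{15}8,\frac{35}{16})$. Let $\mathsf A=x+\partial_x$, so that $E=\frac14\langle\Psi,(\sum_j\mathsf A_j)^2\Psi\rangle$. The operator $-\partial_x^2+x^2$ multiplies $\chi_i$ by $4i+3$ and $\mathsf A\chi_j$ by $4j+1$. Green's formula therefore gives
$$
\langle\chi_i,\mathsf A\chi_j\rangle=\frac{\chi_i'(0)\chi_j'(0)}{4(i-j)+2}.
$$
Also $\langle\chi_i,\mathsf A^2\chi_i\rangle=0$, since $\mathsf A^2$ lowers the index. Adding the direct and exchange terms,
$$
E=\frac2\pi\sum_{i<j}b_ib_j\frac{4(i-j)^2}{4(i-j)^2-1}
=\frac2\pi\Bigl(2+2+\frac94+\frac{15}4+\frac72+\frac{175}{32}\Bigr)=\frac{607}{16\pi}<12.08.
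$$
So $\psi_1(1/5)<15.04$, and $\nu_2-\nu_1>\sqrt5\,(17.19-15.04)>4.8>p$. This proves Theorem~\ref{thm:main}, given Theorem~\ref{thm:exp}.

\section{Analytic proof of~\eqref{eq:exp}}\label{sec:exp}

We follow the general plan of matched asymptotic expansions. We first solve the lattice problem in the wedge exactly and build approximate solutions of $\partial_\tau f=Lf$ in $K$. We then compare them with $g(\tau)=P_\tau(\delta,\cdot)$ and compute the leading error. Three estimates that do not depend on this comparison, Lemmas~\ref{lem:poisson}--\ref{lem:kernel}, are postponed to Section~\ref{sec:tech}.

Let $(r,\varphi)$ be polar coordinates about the subspace $\{x_{d-1}=x_d=0\}$, so that the wedge is $0<\varphi<\theta$, with $\varphi=0$ on $\{x_d=0\}$. On $K$, the function $r$ is comparable to the distance to the faces of codimension two of the orthant. On $\Lambda$ it is bounded below. Put
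$$
J=\lfloor p\rfloor,\qquad L_l=\frac1{(2l+2)!}\sum_vw_v\partial_v^{2l+2},
$$
so that formally $L=\Delta+L_1+L_2+\cdots$. Brackets denote the inner product of $\ell^2(\Lambda)$, and $C,\eta$ denote positive constants that may change from line to line.

\subsection{A harmonic function in the wedge}
Let $L'$ be the operator~\eqref{eq:L} acting on antisymmetric functions of $(x_{d-1},x_d)$ alone. Its four unit steps have weight $M-2$ and its two diagonal steps have weight $1$. Harmonic functions of such planar walks can be found by uniformizing the kernel curve, as in Raschel~\cite{ra}. What we need is the coefficient of $r^{-p}$.

\begin{lemma}\label{lem:h}
There is an antisymmetric function $h$ on $\Z_{\geq0}^2$, vanishing on the axes, with $L'h=0$ off the axes and with a complete asymptotic expansion
$$
h\sim\sum_{j\geq0}U_j+\sum_{j\geq0}U_j^-\qquad(r\to\infty).
$$
The functions $U_j$ and $U_j^-$ are smooth and homogeneous of degrees $p-2j$ and $-p-2j$, and
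$$
U_0=r^p\sin p\varphi,\qquad U_0^-=c_*r^{-p}\sin p\varphi,\qquad c_*\Gamma(-p)>0.
$$
Moreover $h\asymp U_0$ at the lattice points of the open wedge.
\end{lemma}

\begin{proof}
Put $A=\frac{1+X}{1-X}$ and $B=\frac{1+Y}{1-Y}$. The equation $L'(X^{x_{d-1}}Y^{x_d})=0$ becomes
$$
A^2+B^2-2AB\cos2\theta=4\sin^2\theta,
$$
which is satisfied by $A,B=\cosh(\omega\mp i\theta)/\cos\theta$. So $L'$ annihilates
$$
E(\omega)=X(\omega-i\theta)^{x_{d-1}}X(\omega+i\theta)^{x_d},\qquad X(\omega)=\frac{\cosh\omega-\cos\theta}{\cosh\omega+\cos\theta}.
$$
Near each end of the real line, $E$ is a power series in $e^{-|\omega|}$. Let $\mathcal I$ be the finite part of $\int_{-\infty}^\infty e^{-p\omega}E(\omega)\,d\omega$. Since $p\notin\Z$, it is unchanged by translations of the contour that cross no pole. Interchanging the two coordinates conjugates $\mathcal I$. For $x_d=0$, a translation by $i\theta$ shows that $\mathcal I$ is real, because $p\theta=\pi$. Thus $\operatorname{Im}\mathcal I$ is antisymmetric and vanishes on the axes.

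For real $\omega$ we have $|X(\omega\pm i\theta)|<1$, so only the two ends contribute to the asymptotics. As $z=e^\omega\to0$, $\log E$ is an odd power series in $z$ with coefficients linear in $(x_{d-1},x_d)$. Its first term is $-\zeta z$, where
$$
\zeta=4\cos\theta\,(x_{d-1}e^{-i\theta}+x_de^{i\theta})=c_0re^{i(\varphi-\theta)},\qquad c_0>0.
$$
Also $E(-\omega)=\overline{E(\omega)}$. Watson's lemma gives two series whose degrees decrease in steps of $2$, starting with $\Gamma(-p)\zeta^p$ and $\Gamma(p)\bar\zeta^{-p}$. Take $h=-\operatorname{Im}\mathcal I/(c_0^p\Gamma(-p))$. Then $c_*=c_0^{-2p}\Gamma(p)/\Gamma(-p)$.

At lattice points of the open wedge $U_0\geq r^{p-1}/C$, so $h=(1+O(1/r))U_0$. The maximum principle gives $h>0$ at the finitely many remaining points.
\end{proof}

Comparing homogeneous terms shows that the $U_j$ vanish on the sides of the wedge and satisfy
\begin{equation}\label{eq:U}
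-\Delta U_j=\sum_{l=1}^jL_lU_{j-l}.
\end{equation}
Put $H=h-U_0-\dots-U_J$. Since $p-2J-2<-p$,
\begin{equation}\label{eq:H}
\begin{gathered}
H=U_0^-+o(r^{-p}),\qquad H(x+v)-H(x)=\partial_vU_0^-+o(r^{-p-1}),\\
L'H=O(r^{-p-2-\eta}).
\end{gathered}
\end{equation}

\subsection{Approximate solutions}

\begin{Def}[Type]
A homogeneous function $f$ on $K$ has \emph{type} $\gamma$ if its antisymmetric extension is smooth on the closed orthant minus the faces of codimension two, and $|\partial^\alpha f|\leq C_\alpha r^{\gamma-|\alpha|}$ on $\Sigma$ for all $\alpha$. A \emph{logarithmic sum of type $\gamma$} is a finite sum $\sum_lf_l\log^l|x|$ in which the $f_l$ have a common degree, $f_0$ has type $\gamma$, and the other $f_l$ have type $\gamma+1$.
\end{Def}

\begin{proposition}\label{prop:formal}
For $m\geq1$ and $i\geq0$, put $\beta=\nu_m/2+i$ and
$$
\phi_0(\tau,x)=\partial_\tau^i\bigl(\tau^{-\nu_m-d/2}u_m(x)e^{-|x|^2/4\tau}\bigr).
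$$
There are functions $\phi_1,\dots,\phi_J$, vanishing on $\partial K\cap\{r>0\}$, such that
\begin{equation}\label{eq:hier}
(\partial_\tau-\Delta)\phi_j=\sum_{l=1}^jL_l\phi_{j-l}.
\end{equation}
Each $\phi_j$ is a finite sum of terms
\begin{equation}\label{eq:term}
\tau^{-d/2-\beta-j}f(x/\sqrt\tau)\,\log^l|x/\tau|\;e^{-|x|^2/4\tau},
\end{equation}
where $f$ has degree in $\nu_m-2j+2\Z_{\geq0}$, and has type $p-2j$ if $l=0$ and type $p-2j+1$ if $l\geq1$.
\end{proposition}

\begin{proof}
The point is that the sums are finite. This comes from using the exact large deviation phase. Let $I(\xi)=|\xi|^2/4+O(|\xi|^4)$ be the Legendre transform of $S(y)=\sum_vw_v(e^{v\cdot y}-1)$, regarded as an even power series. Put $\xi=x/\tau$ and $\sigma=1/\tau$, and substitute $\phi=\sigma^{d/2}e^{-I(\xi)/\sigma}W(\xi,\sigma)$ in $\partial_\tau\phi=L\phi$. We get
\begin{multline*}
(\xi\cdot\nabla I-I)W-\sigma\Bigl(\xi\cdot\nabla+\frac d2\Bigr)W-\sigma^2\partial_\sigma W\\
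=\sum_vw_v\Bigl(e^{-(I(\xi+\sigma v)-I(\xi))/\sigma}W(\xi+\sigma v,\sigma)-W\Bigr).
\end{multline*}
Expand the operator on the right in powers of $\sigma$. The terms of order $0$ and $1$ cancel against the left side, because $S(\nabla I)=\xi\cdot\nabla I-I$, $\nabla S(\nabla I)=\xi$ and $S''(\nabla I)I''=\mathrm{Id}$. What remains is $(\partial_\sigma+\mathcal B)W=0$, where $\mathcal B$ is a series of terms $\sigma^n\xi^\mu\partial^\alpha$ with $|\alpha|\leq n+2$ and $|\alpha|\equiv|\mu|\pmod2$.

Give $\xi$ weight $1$ and $\sigma$ weight $2$. Then $\mathcal B=\Delta+\mathcal B_1+\mathcal B_2+\cdots$, where $\mathcal B_l$ is a finite sum, invariant under permutations of the coordinates, that raises the weight by $2l-2$. Its order is at most $2l+2$, since $2n\leq2l-2+|\alpha|\leq2l+n$. The function $\phi_0$ corresponds to a $W_0$ of weight $2\beta$, equal to $u_m(\xi)$ times a polynomial in $|\xi|^2$ and $\sigma$. We solve
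$$
(\partial_\sigma+\Delta)W_j=-\sum_{l=1}^j\mathcal B_lW_{j-l}\qquad(1\leq j\leq J)
$$
with $W_j$ a polynomial in $\sigma$ of weight $2\beta+2j$. By induction, the coefficients on the right are logarithmic sums of type $p-2j-2$ and degree at least $\nu_m-2j-2$. Since $-p<p-2j<p-1$, Lemma~\ref{lem:poisson} inverts $\Delta$ on them, and we can work from the highest power of $\sigma$ downwards. Finally, expand $e^{-I/\sigma}$ about $e^{-|\xi|^2/4\sigma}$ and collect the terms of equal weight.
\end{proof}

We call $\phi=\phi_0+\dots+\phi_J$ an \emph{approximate solution of rate $\beta$}, and $R=(\partial_\tau-L)\phi$ its \emph{residual} on $\Lambda$. Since $\nu_m>p$, formula~\eqref{eq:term} gives, for every small $\eta$, for $\tau\geq2$ and for $x$ bounded away from $0$,
\begin{equation}\label{eq:der}
|\partial^\alpha\phi_j|\leq C\tau^{-\beta-(d+p)/2}\,r^{p-2j-|\alpha|}\,(1+r^\eta\tau^{-\eta/4})\,e^{-|x|^2/5\tau}.
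\end{equation}
The term $r^\eta\tau^{-\eta/4}$ bounds the logarithmic terms and is absent for $j=0$. A time derivative gains a factor $1/\tau$. By~\eqref{eq:hier} and Taylor's formula, for large $r$ the residual is bounded by the derivatives of order $2(J-j)+4$ of the $\phi_j$. For bounded $r$ we estimate it directly. As $p-2J-4<-p-2$, we obtain on $\Lambda$
\begin{equation}\label{eq:bounds}
r^{-p}|\phi|+r^{p+2+\eta}|R|\leq C\tau^{-\beta-(d+p)/2}e^{-|x|^2/6\tau}.
\end{equation}
Since $r^{-2-\eta}$ is summable over $(x_{d-1},x_d)$, for each fixed $b$ we have
\begin{equation}\label{eq:Rsum}
\sum_{x\in\Lambda}|R(\tau,x)|\,(r/\sqrt\tau)^pe^{b|x|/\sqrt\tau}=O(\tau^{-\beta-p-1}).
\end{equation}

The next lemma is the source of the sum of squares.

\begin{lemma}\label{lem:pair}
Let $\phi,\phi'$ be approximate solutions of rates $\beta,\beta'$. There are polynomials $\pi_0,\dots,\pi_J$ such that, uniformly for $\tau/T$ in compact subsets of $(0,1)$,
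$$
\langle\phi(\tau),\phi'(T-\tau)\rangle=T^{-d/2-\beta-\beta'}\Bigl(\sum_{n=0}^JT^{-n}\pi_n(\log T)+o(T^{-p})\Bigr).
$$
All of them vanish unless $\beta-\beta'\in\Z$.
\end{lemma}

\begin{proof}
Put $u=\tau/T$ and $\eps^2=\frac1{4\tau}+\frac1{4(T-\tau)}$. Take a term~\eqref{eq:term} of $\phi_j$ and one of $\phi'_{j'}$. Up to powers and logarithms of $\tau$, $T-\tau$ and $T$, their product is a combination of functions $F(\eps x)$ with $F=ff'e^{-|x|^2}\log^l|x|$. Sum these by Lemma~\ref{lem:sum}, with $\gamma=2p-2j-2j'$. This gives an expansion of the stated form, except that the coefficients of $\pi_n$ may depend on $u$. They are finite combinations of terms
$$
u^b(1-u)^{b'}\log^lu\,\log^{l'}(1-u),\qquad b\in\tfrac12\deg f'-\beta+\Z=\beta'-\beta+\Z.
$$
On the other hand, by~\eqref{eq:bounds} and~\eqref{eq:Rsum},
$$
\partial_\tau\langle\phi(\tau),\phi'(T-\tau)\rangle=\langle R,\phi'\rangle-\langle\phi,R'\rangle=O(T^{-d/2-\beta-\beta'-p-1}).
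$$
Since $J<p$, the coefficients do not depend on $u$. If $\beta-\beta'\notin\Z$, their expansions at $u=0$ have no constant term, so they vanish.
\end{proof}

\subsection{The true solution}
Let $\X=L^2(K,e^{2|x|}dx)$. For a function $f$ on $\Lambda$, define $f^{[N]}(x)=N^{d/2}f(y)$ when $\sqrt Nx\in y+[0,1)^d$ with $y\in\Lambda$, and $f^{[N]}=0$ elsewhere. Put $\|f\|_N=\|f^{[N]}\|_\X$. Let $\T_N$ send $f^{[N]}$ to $(P_Nf)^{[2N]}$, and extend it to $\X$ by first averaging over the cells. By Lemma~\ref{lem:kernel}, $\T_N$ converges in norm to a compact operator $\T$, which is the Dirichlet heat flow in $K$ for time $1$ followed by a dilation.

Each function $\phi_0(1,\cdot)$ of Proposition~\ref{prop:formal} is an eigenvector of $\T$ with eigenvalue $2^{-\beta}$. Together they span the same space as the functions $u_m|x|^{2i}e^{-|x|^2/4}$, which is dense in $\X$ by the completeness of the Laguerre polynomials. Put $\beta_1=\nu_1/2$ and $\bar\beta=\beta_1+p$. It follows that $\X$ is the direct sum of the span of the eigenvectors with $\beta\leq\bar\beta$ and a closed invariant subspace $\X^+$ on which the spectral radius is less than $2^{-\bar\beta}$. Passing to an equivalent norm, we may assume that $\|\T|_{\X^+}\|<2^{-\bar\beta}$.

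Let $\phi^*=\sum_j\phi_j^*$ be the approximate solution of rate $\beta_1$. From now on $N$ is a large power of $2$.

\begin{proposition}\label{prop:true}
There is a combination $\tilde g=\sum c_\phi\phi$ of the approximate solutions of rates at most $\bar\beta$ such that
\begin{equation}\label{eq:dec}
g(N)=P_{N/2}\,\tilde g(N/2)+z_N,\qquad\|z_N\|_N=O(N^{-\bar\beta}).
\end{equation}
The coefficients of rate less than $\bar\beta$ do not depend on $N$, and those of rate $\bar\beta$ are $O(\log N)$. The coefficient $c_1$ of $\phi^*$ is positive.
\end{proposition}

\begin{proof}
Put $\hat\phi_N=P_{N/2}\phi(N/2)$. Then $N^\beta\hat\phi_N^{[N]}\to\phi_0(1,\cdot)$ in $\X$. By Duhamel's formula, \eqref{eq:Rsum} and Lemma~\ref{lem:kernel},
$$
\|\hat\phi_{2N}-P_N\hat\phi_N\|_{2N}=\Bigl\|\int_{N/2}^NP_{2N-\tau}R(\tau)\,d\tau\Bigr\|_{2N}=O(N^{-\beta-p}).
$$
For large $N$ there is a unique decomposition $g(N)=\sum c_\phi(N)\hat\phi_N+z_N$ with $z_N^{[N]}\in\X^+$. Put $S_N=\sum|c_\phi(N)|N^{-\beta}$. Applying $P_N$ and decomposing again, we find a constant $\rho<2^{-\bar\beta}$ such that
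\begin{align*}
\|z_{2N}\|_{2N}&\leq\rho\|z_N\|_N+CN^{-p}S_N,\\
|c_\phi(2N)-c_\phi(N)|\,N^{-\beta}&\leq C\|z_N\|_N+CN^{-p}S_N.
\end{align*}
Let $B_N=1+\max_{N'\leq N}(N')^{\beta_1}S_{N'}$. The first inequality gives $\|z_N\|_N\leq CB_NN^{-\bar\beta}$, and the second then gives $B_{2N}\leq(1+CN^{-p})B_N$. So $B_N$ is bounded, and $c_\phi(2N)-c_\phi(N)=O(N^{\beta-\bar\beta})$. For $\beta<\bar\beta$, replace $c_\phi(N)$ by its limit and absorb the difference in $z_N$. This proves~\eqref{eq:dec}.

Fix a closed ball $D\subset K$. Killed Brownian motion that starts in $D$ at time $1$ lies in $2^{n/2}D$ at time $2^n$ with probability at least $2^{-n\beta_1}/C$, by the heat kernel expansion of~\cite{bs}. By Donsker's theorem, for each fixed $n$ the walk has the same property, with $2C$ in place of $C$, at all large scales. Iterating with $n$ large shows that the total mass of $g(N)$ is at least $N^{-\beta_1-o(1)}$. Hence $c_1\neq0$, and $c_1>0$ because $g\geq0$.
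\end{proof}

Let $\tilde R$ be the residual of $\tilde g$. For $2N\leq\tau\leq4N$, Duhamel's formula gives
$$
g(\tau)=\tilde g(\tau)-\int_{N/2}^\tau P_{\tau-\tau'}\tilde R(\tau')\,d\tau'+P_{\tau-N}z_N.
$$
Using \eqref{eq:der}, \eqref{eq:bounds}, the inequality $p>2$ and Lemma~\ref{lem:kernel}, we obtain, uniformly on $\Lambda$,
\begin{equation}\label{eq:g}
g(\tau)=c_1\phi_0^*(\tau)+o(\tau^{-d/2-\beta_1}),\qquad g(\tau)\leq C\tau^{-\beta_1-(d+p)/2}r^p.
\end{equation}

\subsection{The contribution of the edge}
Let $T=\lambda N$ with $\lambda\geq4$. All limits below are taken as $N\to\infty$, locally uniformly in $\lambda$.

\begin{lemma}\label{lem:edge}
There is a constant $C_3>0$ such that
$$
-N^{\kappa+p}\int_N^{T-N/2}\langle g(\tau),\tilde R(T-\tau)\rangle\,d\tau\longrightarrow C_3c_*\lambda^{p+1-\kappa}\int_1^{\lambda-1/2}\bigl(u(\lambda-u)\bigr)^{-p-1}du.
$$
\end{lemma}

\begin{proof}
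Let $Y=\{x_1>\dots>x_{d-2}>0=x_{d-1}=x_d\}$ be the open edge. Near a point of $Y$, the cone coincides with the wedge. By the boundary Harnack principle~\cite{jk}, the ratio $u_1/U_0$ of two positive harmonic functions vanishing on the boundary extends continuously to $Y$, with positive values. It is homogeneous of degree $\nu_1-p$, and bounded on the unit sphere of $Y$ because $u_1$ has type $p$. Let $\varrho(u,y)$ be the value of $\phi_0^*(u,\cdot)/U_0$ at $y\in Y$. A Gaussian integral gives
\begin{equation}\label{eq:rho}
\int_Y\varrho(u,y)\varrho(\lambda-u,y)\,dy=C\lambda^{p+1-\kappa}\bigl(u(\lambda-u)\bigr)^{-p-1}.
\end{equation}
Put $Z=N^{\beta_1+(d+p)/2}$.

\emph{Step 1: the residual.} Let $\tau/N\to u>0$, and let $y_N\in Y$ satisfy $y_N/\sqrt N\to y\in Y$. We claim that
\begin{equation}\label{eq:blow}
Z\phi_j^*(\tau,y_N+x)\longrightarrow\varrho(u,y)U_j(x),
\end{equation}
locally uniformly with all derivatives, on the closed wedge minus $\{r=0\}$. By~\eqref{eq:der}, subsequential limits exist and are $O(r^{p-2j})$. For $j=0$ the limit is identified by the definition of $\varrho$. For $j\geq1$, by induction, \eqref{eq:hier} and~\eqref{eq:U}, a limit differs from $\varrho U_j$ by a harmonic function $V=O(r^{p-2j})$ vanishing on the sides.

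Let $b$ be the positive, strictly superharmonic function~\eqref{eq:barrier} with $\gamma=p-2j$, and suppose that $\sup V/b>0$. After translations along the edge, dilations and a passage to the limit, we may assume that the supremum is attained at a point with $r=1$. This point is interior, which contradicts the maximum principle. The same applies to $-V$. So $V=0$, and~\eqref{eq:blow} holds.

The other approximate solutions have larger rates, and $-L'(U_0+\dots+U_J)=L'H$. Hence $Z\tilde R(T-\tau)\to c_1\varrho(\lambda-u,y)L'H$ for each fixed $(x_{d-1},x_d)$.

\emph{Step 2: the flux.} Write $[f]=N^{-d/2}\int\langle Zg(\tau),f(\tau)\rangle\,d\tau$. This is an integral in $u=\tau/N$, a Riemann sum in $y=(x_1,\dots,x_{d-2},0,0)/\sqrt N$, and a plain sum in $(x_{d-1},x_d)$. Let $\Xi(u,x)$ be smooth and symmetric in the last two coordinates, with compact support near $(0,\infty)\times Y$ that meets no other wall of $K$. Put $\Xi_N=\Xi(\tau/N,x/\sqrt N)$. Since $g$ is an exact solution, $[(\partial_\tau+L)(\Xi_NH)]=0$.

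By~\eqref{eq:H}, the difference $(\partial_\tau+L)(\Xi_NH)-\Xi_NL'H$ is $O(N^{-1/2}r^{-p-1})$. For $r\asymp\sqrt N$ it equals $(\partial_\tau+\Delta)(\Xi_NU_0^-)+o(N^{-1-p/2})$. By~\eqref{eq:g} we have $Zg\leq Cr^p$, so the region $r<\eta\sqrt N$ contributes $O(\eta)$ to the bracket of this difference. Using~\eqref{eq:g} on the rest,
$$
[\Xi_NL'H]\longrightarrow-c_1\iint_{r>0}\phi_0^*\,(\partial_u+\Delta)(\Xi U_0^-)\,dx\,du.
$$
As $\phi_0^*$ solves the heat equation, Green's formula turns the last integral into the limit, as $\eta\to0$, of the integral of $\Xi U_0^-\partial_r\phi_0^*-\phi_0^*\partial_r(\Xi U_0^-)$ over $\{r=\eta\}$. By~\eqref{eq:blow} for $j=0$, its density along the edge tends to
$$
2p\,c_*\,\varrho\,\Xi\int_0^\theta\sin^2p\varphi\,d\varphi=\pi c_*\,\varrho\,\Xi.
$$
Therefore $[\Xi_NL'H]\to-Cc_1c_*\iint_Y\varrho\,\Xi\,dy\,du$.

\emph{Step 3.} The quantity in the lemma is $-[Z\tilde R(T-\cdot)]$, taken over $1\leq u\leq\lambda-\frac12$. By~\eqref{eq:bounds} and~\eqref{eq:g}, its summand is at most $Cr^{-2-\eta}e^{-|y|^2/C}$. We may thus apply Step 1 and approximate the function $\varrho(\lambda-u,y)$, cut off to this range of $u$, by restrictions of functions $\Xi$. Step 2 and~\eqref{eq:rho} finish the proof.
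\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Put $z_N'=g(N)-\tilde g(N)=z_N-\int_{N/2}^NP_{N-\tau}\tilde R(\tau)\,d\tau$. By~\eqref{eq:dec},
$$
a(T)=\langle g(T-N),g(N)\rangle=\langle g(T-N/2),\tilde g(N/2)\rangle+\langle g(T-N),z_N\rangle.
$$
The derivative of $\langle g(\tau),\tilde g(T-\tau)\rangle$ is $-\langle g(\tau),\tilde R(T-\tau)\rangle$. Integrating it, we get
\begin{multline}\label{eq:four}
a(T)=\langle\tilde g(N),\tilde g(T-N)\rangle+\langle z_N,g(T-N)\rangle+\langle z_N',\tilde g(T-N)\rangle\\
-\int_N^{T-N/2}\langle g(\tau),\tilde R(T-\tau)\rangle\,d\tau.
\end{multline}

Apply Lemma~\ref{lem:pair} to the first term. A pair that involves the rate $\bar\beta$ contributes $o(T^{-\kappa-p})$: either the other rate exceeds $\beta_1$, or the two rates differ by $p\notin\Z$. For $\C\in\mathbb R/2\Z$, let $\tilde g_\C$ be the part of $\tilde g$ with $\beta<\bar\beta$ and $2\beta\in\C$. Let $a_\C(T)$ be the finite expansion that the lemma gives for $\langle\tilde g_\C(\tau),\tilde g_\C(T-\tau)\rangle$. Distinct classes do not interact, so the first term is $\sum_\C a_\C(T)+o(T^{-\kappa-p})$. Taking $\tau=T/2$ shows that
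$$
a_\C(T)=\langle\tilde g_\C(T/2),\tilde g_\C(T/2)\rangle+o(T^{-\kappa-p}).
$$
This is the required positivity. It also shows that $\sum_\C a_\C\sim C_1T^{-\kappa}$, since $c_1\neq0$.

For the next two terms, \eqref{eq:dec}, \eqref{eq:Rsum} and Lemma~\ref{lem:kernel} give $\sum|z_N|=O(N^{-\bar\beta})$ and
\begin{equation}\label{eq:weak}
\sum_{x\in\Lambda}(|z_N|+|z_N'|)\,(r/\sqrt N)^pe^{|x|/2\sqrt N}=O(N^{-\bar\beta}).
\end{equation}
By~\eqref{eq:g} and~\eqref{eq:der}, at a cost of $o(N^{-\kappa-p})$ we may replace $g$ by $c_1\phi_0^*$, and $\tilde g$ by the terms of $c_1\phi^*$ without logarithms. At time $T-N$, such a term with $\deg f=\nu_1-2j+2n$ equals
$$
N^{-d/2-\beta_1}\cdot N^{-j}f(x/\sqrt N)\cdot(\lambda-1)^{-\kappa-n}e^{-|x|^2/4N(\lambda-1)}.
$$
On $\Lambda$, the middle factor is at most $(r/\sqrt N)^p$ times a polynomial in $|x|/\sqrt N$. Expand the last factor in powers of $1/\lambda$ and use~\eqref{eq:weak}. The two terms of~\eqref{eq:four} then add up to
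$$
N^{-\kappa-p}\Bigl(\sum_{n=0}^Jb_n(N)\lambda^{-\kappa-n}+O(\lambda^{-\kappa-J-1})+o(1)\Bigr),
$$
where the $b_n(N)$ are bounded and independent of $\lambda$, and the $O$-constant is independent of $N$.

The last term is given by Lemma~\ref{lem:edge}. Its limit is $C_3c_*\lambda^{-\kappa-p}$ times
$$
\int_{1/\lambda}^{1-1/2\lambda}\bigl(u(1-u)\bigr)^{-p-1}du=\frac{\Gamma(-p)^2}{\Gamma(-2p)}+\sum_{n\geq0}b_n'\lambda^{p-n},
$$
by analytic continuation of the beta integral. Put $e=C_3c_*\Gamma(-p)^2/\Gamma(-2p)$ and $E(T)=T^{\kappa+p}(a(T)-\sum_\C a_\C(T))$. After renaming the $b_n$, we have shown that
$$
E(\lambda N)=e+\sum_{n=0}^Jb_n(N)\lambda^{p-n}+O(\lambda^{p-J-1})+o(1).
$$
Taking $4\leq\lambda\leq8$ shows that $E(T)$ is bounded for large $T$. Every limit point of $(b_0(N),\dots,b_J(N))$ is then zero, since otherwise the right side would be unbounded in $\lambda$. Taking $\lambda\in[\lambda_0,2\lambda_0]$ with $\lambda_0$ large now shows that $E(T)\to e$. Finally, $c_*\Gamma(-p)>0$, and the reflection formula gives
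$$
\frac{\Gamma(-p)}{\Gamma(-2p)}=2\cos(\pi p)\,\frac{\Gamma(1+2p)}{\Gamma(1+p)}.
$$
So $e$ is a positive multiple of $\cos\pi p$.
\end{proof}

\subsection{Three technical lemmas}\label{sec:tech}
The first lemma uses the Mellin transform method that is standard for conical singularities.

\begin{lemma}\label{lem:poisson}
Each $u_m$ has type $p$. If $-p<\gamma<p-1$ and $f$ is a logarithmic sum of type $\gamma-2$ and degree $\mu-2$, then $\Delta F=f$ for some logarithmic sum $F$ of type $\gamma$ and degree $\mu$ that vanishes on $\partial K\cap\{r>0\}$.
\end{lemma}

\begin{proof}
It suffices to prove the bounds without derivatives. Indeed, the antisymmetric extensions solve the same equations in the orthant, and a ball of radius $r/C$ meets at most one of its walls, so the rescaled Schauder estimates give the rest.

The heat flow in $K$ for time $1$ sends the bounded function $u_me^{-|x|^2/4}$ to a multiple of $u_me^{-|x|^2/8}$. Brownian motion stays in the wedge for time $1$ with probability $O(r^p)$; see~\cite{bs}. Hence $u_m=O(r^p)$ on $\Sigma$.

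For $|\gamma|<p'<p$, the function
\begin{equation}\label{eq:barrier}
b=r^\gamma\cos\bigl(p'(\varphi-\theta/2)\bigr)
\end{equation}
satisfies $b\asymp r^\gamma$ and $-\Delta b=(p'^2-\gamma^2)b/r^2$ on the wedge. Therefore $(d^2-\Delta_\Sigma)b\geq r^{\gamma-2}/C$ on $\Sigma$. Let $\mathcal Y_\gamma=r^\gamma L^\infty(\Sigma)$. By the maximum principle, the Dirichlet Green operator $G=(d^2-\Delta_\Sigma)^{-1}$ maps $\mathcal Y_{\gamma-2}$ to $\mathcal Y_\gamma$ whenever $|\gamma|<p$. It is compact on $\mathcal Y_{\gamma-2}$, by this gain and by local H\"older estimates. The analytic Fredholm theorem shows that
$$
\mathcal R(z)=-G\bigl(1-(d^2+z(z+d-2))G\bigr)^{-1}
$$
is meromorphic in $z$. Regarding the coefficients $f_l$ of $f$ as functions on $\Sigma$, we have $\Delta(|x|^z\mathcal R(z)f_l)=|x|^{z-2}f_l$. So
$$
F=\sum_ll!\,\operatorname*{Res}_{z=\mu}\frac{|x|^z\mathcal R(z)f_l}{(z-\mu)^{l+1}}=|x|^\mu\sum_lF_l\log^l|x|
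$$
solves $\Delta F=f$, and $F_l\in G\mathcal Y_{\gamma-2}\subseteq\mathcal Y_\gamma$. Comparing powers of the logarithm shows that $(d^2-\Delta_\Sigma)F_l$ is a combination of $f_l,F_l,F_{l+1},F_{l+2}$. For $l\geq1$ this lies in $\mathcal Y_{\gamma-1}$, and so $F_l\in\mathcal Y_{\gamma+1}$.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $F$ be a symmetric function that is smooth on the closed orthant minus its faces of codimension two and vanishes on the walls. Suppose that $|\partial^\alpha F|\leq C_\alpha r^{\gamma-|\alpha|}e^{-|x|}$ on $K$ for all $\alpha$. Then there are constants $c_n$ such that
$$
\eps^d\sum_{x\in\Z_{>0}^d}F(\eps x)=\sum_{0\leq2n<\gamma+1}c_n\eps^{2n}+O(\eps^{\gamma+1})\qquad(\eps\to0).
$$
\end{lemma}

\begin{proof}
Cut $F$ by a Whitney partition of unity into pieces of dyadic size $\ell\asymp\min(1,r)$, each meeting at most one wall. Counted with weight $e^{-|x|/2}$, there are $O(\ell^{2-d})$ pieces of size $\ell$. Fix a positive integer $q$ with $2q>\gamma+2$. By the Euler--Maclaurin formula, a piece with $\ell\geq\eps/C$ contributes
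$$
\sum_{n<q}c_n'\eps^{2n}+O(\eps^{2q}\ell^{\gamma+d-2q}),\qquad c_n'=O(\ell^{\gamma+d-2n}),
$$
where the bounds include its weight. There is no odd power, because the piece vanishes on the wall. Smaller pieces contain no lattice point. Now sum over $\ell$. For $2n<\gamma+1$ the coefficients of all pieces are summable, and the omitted pieces account for $O(\eps^{\gamma+2})$. The terms with $2n\geq\gamma+1$ and the remainders add up to $O(\eps^{\gamma+1})$.
\end{proof}

\begin{lemma}\label{lem:kernel}
For each $b>0$ and all $\tau\geq1$,
\begin{equation}\label{eq:ker}
P_\tau(x,y)\leq C\tau^{-d/2}e^{-b|x-y|/\sqrt\tau}\min\bigl(1,r(y)/\sqrt\tau\bigr)^p.
\end{equation}
For $0\leq\tau\leq N$ we have $\sum_xP_\tau(x,y)r(x)^pe^{|x|/\sqrt N}\leq Cr(y)^pe^{|y|/\sqrt N}$. Moreover, $\T_N\to\T$ in the Hilbert--Schmidt norm on $\X$.
\end{lemma}

\begin{proof}
Without its last factor, \eqref{eq:ker} holds for the free walk, by a shift of contour in the Fourier integral. It therefore holds for $P_\tau$. By the semigroup property it remains to prove that
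$$
Q_\tau(y):=\sum_xP_\tau(y,x)e^{b|x-y|/\sqrt\tau}\leq Ch(y)\tau^{-p/2},
$$
where $h$ is evaluated at the last two coordinates. Killing at the other walls only lowers $Lh$, so $Lh\leq L'h=0$ on $\Lambda$ and $P_\tau h\leq h$.

The function $Q_\tau$ is uniformly bounded. If $h(x)\tau^{-p/2}\to0$, then $\tau\to\infty$ and $x$ is within $o(\sqrt\tau)$ of $\partial K$. In that case $Q_\tau(x)\to0$, by Donsker's theorem and the Cauchy--Schwarz inequality. Treating large and bounded values of $|x-y|/\sqrt\tau$ separately, we find for each $\eta$ a constant $C_\eta$ such that
$$
e^{b|x-y|/\sqrt{2\tau}}Q_\tau(x)\leq\eta\,e^{b|x-y|/\sqrt\tau}+C_\eta h(x)\tau^{-p/2}.
$$
Summing against $P_\tau(y,x)$ gives $Q_{2\tau}\leq\eta Q_\tau+C_\eta h\tau^{-p/2}$. Iteration with $\eta<2^{-p/2}$ proves~\eqref{eq:ker}. The second assertion follows from~\eqref{eq:ker} and $r(x)\leq r(y)+|x-y|$, and for $\tau\leq1$ from comparison with the free walk.

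The kernel of $\T_N$ is at most $Ce^{-|\sqrt2x-y|}$. After multiplication by $e^{|x|-|y|}$ this bound is square integrable, so it suffices to prove convergence in $L^2_{\rm loc}(K\times K)$. Donsker's theorem gives weak convergence, since the extra killing takes place within a bounded distance of $\partial K$. By the spectral theorem,
$$
\sum_x|P_N(x+e_i,y)-P_N(x,y)|^2\leq C\langle-LP_N(\cdot,y),P_N(\cdot,y)\rangle\leq CN^{-1}P_N(y,y)\leq CN^{-1-d/2}.
$$
By symmetry, the rescaled kernels have locally bounded discrete Dirichlet energy in both variables. They are therefore precompact in $L^2_{\rm loc}$, and the convergence is strong.
\end{proof}

\section{Final remarks, open problems}\label{sec:final}

For $t=1$, Theorem~\ref{thm:main} carries over to $k$-nonnesting partitions by the symmetry of~\cite{chen}, and to $2$-distant $k$-noncrossing partitions by the binomial identity of~\cite{gt}.

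One case of the conjecture of Bousquet-M\'elou and Xin is left. For $k=6$ and $t=1$ we have $p=2\pi/\arccos(1/5)=4.588\ldots$, so the edge term in~\eqref{eq:exp} is negative. There is also no reflection group $H_5$ to compare with. The proof of Proposition~\ref{prop:crit} shows that the series could be D-finite only if $\nu_1$ were rational and $\nu_1+p-\nu_m$ were a nonnegative integer for some $m$.

\begin{Prob}
Prove that $\nu_2-\nu_1>p$ for $d=5$ and $s=1$.
\end{Prob}

This concerns the first two Dirichlet eigenvalues of a single four-dimensional spherical simplex, and may be within reach of validated numerics.

Our argument needs $d\geq3$ and an irrational $p$. For $k=3$, formula~\eqref{eq:p} gives $p=6$ at $t=1$, where the series is D-finite~\cite{bx}, and $p=5$ at $t=5$.

\begin{Prob}
For which $t$ is $\sum_n\NC_n^{(3)}(t)x^n$ D-finite?
\end{Prob}

\end{document}
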